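\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rL}{\operatorname{L}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf An elementary proof that inner amenability\vspace{0.5ex}\\ does not imply property Gamma}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Vaes found an inner amenable group with infinite conjugacy classes whose II$_1$ factor fails to have property Gamma. We give a short proof of his theorem, for the same group, that needs neither property (T) of $\SL(3,\Z)$ nor the computation of a relative commutant.
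\end{abstract}

\section{Introduction}

\emph{Property Gamma} is the invariant with which Murray and von Neumann \cite{MvN43} distinguished the free group factors from the hyperfinite II$_1$ factor. Let $M$ be a II$_1$ factor with trace $\tau$ and write $\|x\|_2 = \tau(x^*x)^{1/2}$. The property asks for unitaries $x_j \in M$ of trace zero such that $\|x_j y - y x_j\|_2 \to 0$ for every $y \in M$.

Its group theoretic counterpart is due to Effros \cite{Ef75}. A countable group $G$ is \emph{inner amenable} when $G \setminus \{e\}$ carries a finitely additive probability measure that is defined on all subsets and invariant under conjugation. For groups with infinite conjugacy classes (icc), Effros showed that property Gamma of the group von Neumann algebra $\rL G$ implies inner amenability of $G$, and he asked about the converse.

Vaes \cite{Va12} gave a counterexample $G$, which contains $\Lambda = \SL(3,\Z)$. His proof uses Kazhdan's property (T) to move a central sequence into $\rL G \cap (\rL \Lambda)'$. He then computes this algebra by classifying the finite $\Lambda$-orbits in $G$, and concludes by means of minimal projections of large trace. Li \cite{Li26} recently constructed a finitely generated counterexample. He also shortened the last step, by using a single minimal projection of trace larger than $1/2$. Li's argument applies to Vaes' group as well and is the simplest that we know of. It still rests on property (T), on the icc property of $\Lambda$ and on the classification of the finite orbits.

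We prove Vaes' theorem without these three ingredients. The idea is to replace $\Lambda$ by a unipotent subgroup $U \cong \Z^2$. On the relevant part of $G$, conjugation by $U$ is a \emph{translation}. Invariance under conjugation thus becomes invariance under left multiplication by a large finite subgroup, and this forces an element of the unit ball of $\rL G$ to have small Fourier coefficients there (Lemma \ref{lem.key}). The icc property of $G$ needs no separate proof, since it is the special case of constant central sequences. The only results that we quote are Britton's lemma and the spectral theorem.

From \cite{Va12} we keep the group, the reason for its inner amenability, and the idea of pushing a central sequence into a tail where averaging projections have summable traces. Following the $\ell^2$-mass of Fourier coefficients over subsets of the group is the original method of \cite{MvN43}. Lemma \ref{lem.gap} is the classical relative property (T) of $\Z^2 < \Z^2 \rtimes \SL(2,\Z)$, due to Kazhdan and Margulis. We include its short proof, which is a qualitative form of the argument of Burger \cite{Bu91} and Shalom \cite{Sh99}; see also \cite[Section 4.2]{BHV}.

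\section{Construction of the group $G$}

We recall the group of \cite{Va12}. Let $p_0,p_1,\ldots$ be any distinct primes and put
$$A := \bigoplus_{n \geq 0} \Z / p_n \Z \; , \qquad K := A^3 \; , \qquad G_0 := K \rtimes \SL(3,\Z) \; ,$$
where matrices act on the triples $(a,b,c) \in K$ as on column vectors. The subgroups
$$H_n := (\Z/p_n\Z)^3 \qquad\text{and}\qquad K_N := \bigoplus_{n \geq N} H_n$$
of $K$ are normal in $G_0$. The group $G$ is the union of the groups $G_{N+1} := G_N *_{K_N} (K_N \times \Z)$, $N \geq 0$. Writing $t_N$ for the generator of this copy of $\Z$, we see that $G$ is the multiple HNN extension
$$G = \langle G_0, t_0, t_1, \ldots \mid t_N k = k t_N \;\;\text{for all}\;\; N \geq 0, \; k \in K_N \rangle \; .$$

\begin{theorem}[Vaes]\label{thm.main}
The group $G$ is icc and inner amenable, and $\rL G$ is a II$_1$ factor without property Gamma.
\end{theorem}

\section{Proof of Theorem \ref{thm.main}}

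Let $(u_g)_{g \in G}$ be the canonical unitaries of $\rL G$, acting on $\ell^2(G)$ by left translation, and let $\tau$ be the canonical trace, so that $\|x\|_2 = \|x \delta_e\|$. We write $\pi(g) \delta_h = \delta_{ghg^{-1}}$ for the conjugation representation. For $S \subset G$, we write $1_S$ for the orthogonal projection of $\ell^2(G)$ onto $\ell^2(S)$.

Let $U \cong \Z^2$ be the subgroup of $\SL(3,\Z)$ consisting of the maps
\begin{equation}\label{eq.U}
(a,b,c) \mapsto (a + rc, \, b + sc, \, c) \; , \qquad (r,s) \in \Z^2 \; .
\end{equation}
The copy of $\SL(2,\Z)$ in the upper left corner of $\SL(3,\Z)$ normalizes $U$ and acts on it in the standard way. Throughout, $P$ is the orthogonal projection onto the $\pi(U)$-invariant vectors in $\ell^2(G)$.

\begin{lemma}\label{lem.britton}
We have $G_0 \cap t_N G_0 t_N^{-1} = K_N$ for all $N$. Every $\pi(U)$-invariant vector is supported on $G_0$.
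\end{lemma}
\begin{proof}
A word $g_0 t_{N_1}^{\pm 1} g_1 \cdots t_{N_k}^{\pm 1} g_k$ with $g_i \in G_0$ is called reduced if it has no subword $t_N^{-\eps} h t_N^{\eps}$ with $\eps = \pm 1$ and $h \in K_N$. Britton's lemma says that a reduced word with $k \geq 1$ represents an element outside $G_0$ (see \cite[Section IV.2]{LS77} or \cite[I.5.2, Theorem 11]{Se80}).

Write $g \in G \setminus G_0$ as a reduced word $g_0 t_N^{\eps} \cdots$ and let $h \in G_0 \setminus K_N$. Since $K_N$ is normal in $G_0$, the word $g^{-1} h g = \cdots t_N^{-\eps} (g_0^{-1} h g_0) t_N^{\eps} \cdots$ is reduced, so that $g^{-1} h g \notin G_0$. The case $g = t_N$ gives the first statement. As $U \cap K_N = \{e\}$, we also see that no nontrivial element of $U$ commutes with $g$. So $g$ has infinitely many $U$-conjugates, and a $\pi(U)$-invariant $\ell^2$-function vanishes at $g$.
\end{proof}

\begin{lemma}\label{lem.gap}
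If $\xi_j \in \ell^2(G)$ is a bounded sequence and $\|\pi(g)\xi_j - \xi_j\| \to 0$ for all $g \in G$, then $\|\xi_j - P \xi_j\| \to 0$.
\end{lemma}
\begin{proof}
Let $E$ be the projection valued spectral measure of $\pi|_U$ on $\T^2 = \R^2/\Z^2$, so that $P = E(\{0\})$. The measure $\mu_j(S) := \|E(S)\xi_j\|^2$ on $\T^2 \setminus \{0\}$ has total mass $m_j := \|\xi_j - P\xi_j\|^2$. For $g \in \SL(2,\Z)$ we have $E(g^T S) = \pi(g)^* E(S) \pi(g)$, and hence $\mu_j(g^T S) - \mu_j(S) \to 0$ for every Borel set $S$. Almost invariance under the two generators of $U$ gives
$$\int \bigl( |e^{2\pi i y} - 1|^2 + |e^{2\pi i z} - 1|^2 \bigr) \, d\mu_j(y,z) \to 0 \; ,$$
so the $\mu_j$-mass outside the square $(-\frac18,\frac18)^2$ tends to zero. This square, with $0$ removed, is the union of
$$Y := \{(y,z) \mid |y| \leq |z|, \; 0 < |z| < \tfrac18\} \quad\text{and}\quad Z := \{(y,z) \mid (z,y) \in Y\} \; .$$
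The set $Y$ and its images under the two maps $(y,z) \mapsto (y \pm 3z,z)$ are disjoint in $\T^2 \setminus \{0\}$. Indeed, they lie in $(-\frac12,\frac12)^2$, and $y/z$ takes values in $[-1,1]$, $[2,4]$ and $[-4,-2]$ respectively. Thus $3\mu_j(Y) \leq m_j + o(1)$, and by symmetry the same holds for $Z$. We get $m_j \leq \frac23 m_j + o(1)$, that is, $m_j \to 0$.
\end{proof}

The next lemma is the only place where the operator norm is really used. We write $c_n \in \Z/p_n\Z$ for the $n$-th coordinate of $c \in A$.

\begin{lemma}\label{lem.key}
Put $X_n := \{(a,b,c) \in K \mid c_n \neq 0\}$. For all $x \in \rL G$, we have
$$\|1_{X_n} P x \delta_e\| \leq p_n^{-1} \, \|x\| \; .$$
\end{lemma}
\begin{proof}
Put $F := (\Z/p_n\Z)^2 \times \{0\} < H_n$. Then $q := p_n^{-2} \sum_{h \in F} u_h$ is the projection onto the vectors that are invariant under left translation by $F$, and $\tau(q) = p_n^{-2}$.

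By \eqref{eq.U}, the $U$-orbit of $(a,b,c) \in X_n$ is $(a + \Z c) \times (b + \Z c) \times \{c\}$. Because the primes are distinct, some multiple of $c$ is a nonzero element of the summand $\Z/p_n\Z$, so that $\Z c$ contains this summand. Hence $X_n$ is a union of $U$-orbits, each of which is a union of cosets of $F$. It follows that $1_{X_n}$ commutes with $P$ and that the projection $1_{X_n} P$ satisfies $1_{X_n} P \leq q$. Therefore
$$\|1_{X_n} P x \delta_e\| \leq \|q x\|_2 \leq \|q\|_2 \, \|x\| = p_n^{-1} \, \|x\| \; . \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The finite set $H_n \setminus \{e\}$ is invariant under conjugation by $G_0$ and by $t_0,\ldots,t_n$. So the limit, along a free ultrafilter, of the uniform probability measures on these sets is conjugation invariant. Thus $G$ is inner amenable.

Let $x_j$ be any sequence in the unit ball of $\rL G$ with $\|u_g x_j u_g^* - x_j\|_2 \to 0$ for all $g \in G$. We claim that
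\begin{equation}\label{eq.claim}
\|x_j - \tau(x_j) 1\|_2 \to 0 \; .
\end{equation}
Put $\xi_j := x_j \delta_e$ and call $S \subset G$ \emph{negligible} if $\|1_S \xi_j\| \to 0$. Then \eqref{eq.claim} says that $G \setminus \{e\}$ is negligible. Subsets and finite unions of negligible sets are negligible. So are their conjugates, because $\|\pi(g)\xi_j - \xi_j\| \to 0$. By Lemma \ref{lem.gap}, we may replace $\xi_j$ by $P\xi_j$ when testing whether a set is negligible.

By Lemma \ref{lem.britton}, the set $G \setminus G_0$ is negligible, and hence so is
$$G \setminus K_N = (G \setminus G_0) \cup t_N (G \setminus G_0) t_N^{-1}$$
for every $N$. The set $X := \{(a,b,c) \in K \mid c \neq 0\}$ is covered by $G \setminus K_N$ and the sets $X_n$, $n \geq N$. Lemma \ref{lem.key} then gives
$$\limsup_j \|1_X P \xi_j\|^2 \leq \sum_{n \geq N} p_n^{-2} \; .$$
Letting $N \to \infty$, we find that $X$ is negligible. The cyclic permutations of $(a,b,c)$ belong to $\SL(3,\Z)$, so three conjugates of $X$ cover $K \setminus \{e\}$. Since $G \setminus K = G \setminus K_0$ is negligible too, \eqref{eq.claim} follows.

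If $C \subset G$ is a finite conjugacy class, then \eqref{eq.claim} applies to the constant sequence $|C|^{-1} \sum_{g \in C} u_g$ and forces $C = \{e\}$. So $G$ is icc and $\rL G$ is a II$_1$ factor. Finally, unitaries of trace zero cannot satisfy \eqref{eq.claim}, so $\rL G$ does not have property Gamma.
\end{proof}

\end{document}
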